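\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\title{Equations in One Variable over Partially Commutative Groups
\footnote{{\em Mathematics Subject Classification} 20F70 (primary), 20F36, 20F10 (secondary)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newenvironment{expl}{\begin{exam} \rm}{\end{exam}}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\maketitle
\begin{abstract}
We describe the solutions of equations in one variable over an arbitrary
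partially commutative group. Every solution set is a finite union of sets
parametrised by cyclic and parabolic subgroups, and the number of parameters is
bounded in terms of the group alone. For a fixed group the description can be
computed in polynomial time. This extends the theorems of Appel and Lorents, and
of Bormotov, Gilman and Myasnikov, from free groups to all right-angled Artin
groups.
\end{abstract}

\section{Introduction}

Partially commutative groups, or right-angled Artin groups, form a class which
contains the free and the free abelian groups and is closed under free and direct
products. Duncan, Kazachkov and Remeslennikov \cite{DKR} analysed their
centraliser lattices as a preparation for algebraic geometry over these groups,
and named equations in one variable as the first intended application. In this
paper we solve such equations, over every partially commutative group.

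For free groups the problem has a long history. Lyndon \cite{Lyn} described the
solutions by parametric words. Appel \cite{App} and Lorents \cite{Lor} showed that
a proper solution set is a finite union of points and sets $g\la z\ra g'$; see
Chiswell and Remeslennikov \cite{CR} for a full proof. Bormotov, Gilman and
Myasnikov \cite{BGM} found these sets in polynomial time, and Ferens and Je\.z
\cite{FJ} in cubic time. Ould Houcine \cite{OH} treated torsion-free hyperbolic
groups whose two-generator subgroups are free.

For partially commutative groups the available results concern any number of
variables. Solvability is decidable by Diekert and Muscholl \cite{DM}. Solution
sets are described by Makanin--Razborov diagrams \cite{CK}, and by EDT0L languages
computable in polynomial space \cite{DJK}. These general methods do not give a
closed form for the solutions in one variable, or a polynomial time algorithm, and
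as far as we know neither was available.

Let $\G$ be a finite simple graph with vertex set $X$, and put $m=|X|$. The
{\em partially commutative group} $G=G(\G)$ is generated by $X$, subject to the
relations that adjacent vertices commute. The subgroup $G(Y)$ generated by a
subset $Y$ of $X$ is called {\em canonical parabolic}. An {\em equation in one
variable} is an expression $w(x)=1$, where $w$ is a word in $X^{\pm1}$ and
$x^{\pm1}$. The set of solutions in $G$ of a system $S$ of equations is the
{\em algebraic set} $V(S)$. The {\em size} of a finite system is the total length
of its words.

\begin{defn}\label{def:elem}
The {\em elementary} subsets of $G$ are defined recursively.
\begin{enumerate}[(i)]
\item A single point is elementary of rank $0$.
\item If $E$ is elementary of rank $r$ then so is $gEg'$, for all $g,g'\in G$.
\item If $E$ is elementary of rank $r$, and $C$ is a cyclic or canonical parabolic
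subgroup, then
\[
CE,\qquad EC\qquad\textrm{and}\qquad \{cyc^{-1}: c\in C,\ y\in E\}
\]
are elementary of rank $r+1$.
\end{enumerate}
\end{defn}

Thus an elementary set of rank $r$ is the set of values of a word in $r$
independent parameters. Each parameter ranges over a cyclic or canonical parabolic
subgroup, and occurs either once, or twice with opposite signs.

We show in Theorem \ref{thm:main} that {\em every algebraic subset of $G$ is a
finite union of elementary sets of rank at most $2m(m+1)$, and that, for fixed $G$,
these sets can be computed from a finite system in polynomial time}. In Section
\ref{sec:appl} we deduce a description of the irreducible algebraic subsets of
$G$. We also obtain polynomial time algorithms for solvability, for finiteness and
for inclusion of solution sets, and for solvability over compact special groups.
Two examples conclude the paper. The first shows that, unlike those in a free
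group, the solutions need not form a regular language. The second shows that
solvability is NP-hard when $\G$ is part of the input.

The proof takes place in a larger group, in which each generator has a marked
twin. We mark as many letters of a solution as we can while it remains a solution.
Fully marked solutions fall into finitely many families, which depend only on $\G$
(Lemma \ref{lem:free}). The main point is that letters which cannot be marked are
dictated by short products of coefficients (Lemma \ref{lem:forced}). It follows
that, for some generator, all its unmarked occurrences lie in a periodic prefix
and a periodic suffix. These can be replaced by parameters and removed, so we may
use induction on the number of generators which occur unmarked.

The idea that letters not tied to coefficients can be altered freely is familiar
from work on word equations, notably that of Plandowski and Rytter \cite{PR}. Our
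treatment of large powers follows the method of Baumslag \cite{Bau}; exponent
equations over these groups are studied in general by Lohrey and Zetzsche
\cite{LZ}.

\section{Preliminaries}\label{sec:prelim}

Our notation follows \cite{DKR}. Two generators are {\em independent} if they are
distinct and commute, and {\em dependent} otherwise. The same terms apply to the
letters $a^{\pm1}$, which have {\em label} $a$. A shortest word representing
$g\in G$ is a {\em minimal form} of $g$. Its length is $l(g)$ and its set of labels
is $\al(g)$. We write $g\circ h$ for $gh$ if $l(gh)=l(g)+l(h)$, and then $g$ is a
{\em left divisor} and $h$ a {\em right divisor} of $gh$. Let $\lk(g)$ be the set of
generators independent of every element of $\al(g)$, and let $A(g)=G(\lk(g))$. We
write $C(g)$ for the centraliser of $g$, and $[g,h]=g^{-1}h^{-1}gh$.

A {\em chain} in a word is a non-empty subsequence in which consecutive letters
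are dependent. One letter lies {\em below} another if a chain leads from the first
to the second. We use the following standard facts.
\begin{enumerate}[(P1)]
\item Every word can be reduced to a minimal form by repeatedly deleting the two
outer letters of a subword $a^\e va^{-\e}$ in which all letters of $v$ are
independent of $a$. Two minimal forms of an element differ by interchanges of
adjacent independent letters. Left divisors correspond to sets of letters which
are closed under passing to lower letters \cite{EKR}.
\item If $g\circ h=p\circ q$ then $g=p_1\circ q_1$ and $h=p_2\circ q_2$, where
$p=p_1\circ p_2$, $q=q_1\circ q_2$ and $\al(p_2)$ commutes with $\al(q_1)$
\cite[Lemma 2.1]{DKR}.
\item Every $g$ can be written $u\circ s\circ u^{-1}$ with $s$ {\em cyclically
minimal}, that is shortest in its conjugacy class. Then
$g^k=u\circ s^k\circ u^{-1}$ and $l(s^k)=|k|l(s)$, for $k\ne0$. The element $s$ is
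a product of commuting {\em blocks}, one for each component of the non-commutation
graph on $\al(s)$, and $g$ determines the blocks up to conjugacy. We call a
cyclically minimal block which is not a proper power a {\em period}. Every block
is a power of a period, and $C(z)=\la z\ra\times A(z)$ for a period $z$. See
\cite[Section 2]{DKR}.
\item The group $G$ is residually torsion-free nilpotent \cite{DK}, so no
non-trivial element is conjugate to its inverse. It is linear over $\Z$ \cite{HsW},
so every system is equivalent over $G$ to a finite subsystem \cite{BMR}.
\item For fixed $G$, minimal forms and the decompositions in (P3) can be computed
in polynomial time. So can a conjugator between two elements, if there is one
\cite{EKR,CGW}. (A $k$th root of a block, if it exists, consists of the first $1/k$
of the occurrences of each label.)
\end{enumerate}

For $a\in X$, the group $G$ is an HNN-extension of $G(X\setminus\{a\})$ with stable
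letter $a$ centralising $A(a)$. Let $T_a$ be the Bass--Serre tree \cite{Ser}, with
base vertex $o$. Its edges, the cosets of $A(a)$, are called {\em $a$-walls}. The
step from $g$ to $ga$ crosses the wall $gA(a)$. A minimal form of $g$ traces the
geodesic $[o,go]$ of $T_a$, crossing one wall for each letter with label $a$. Let
$W(g)$ be the set of walls, of all labels, crossed by a minimal form of $g$. Note
that
\begin{equation}\label{eq:walls}
cW(d)\subseteq W(c)\cup W(cd),\quad\textrm{for all } c,d\in G.
\end{equation}

If $h\in W(g)$ then the letter which crosses $h$, together with the letters below
it, forms a left divisor $p(h)$ of $g$. This element depends only on $h$. Indeed,
if $h$ has label $a$, then $p(h)$ has no non-trivial right divisor in $A(a)$, so it
is the unique shortest element of $p(h)A(a)$. This coset consists of the endpoints
of the steps which cross $h$ away from $o$.

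If $z$ is a period and $e\in\al(z)$ then the $e$-walls in the sets $z^jW(z)$,
$j\in\Z$, form a line $L(z)$ through $o$ in $T_e$. It is the axis of $z$, and $A(z)$
fixes it pointwise. If $d=u\circ s\circ u^{-1}$, as in (P3), is hyperbolic on $T_e$
then its axis is $uL(z)$, where $z$ is the period of the block of $s$ containing
$e$.

\begin{lem}\label{lem:triples}
Given $c,d\in G$ and $e\in X$, one can compute in polynomial time a list of triples
$(c_0,z,c_1)$, with $z$ a period and $e\in\al(z)$, which has the following property.
Let $h$ be an $e$-wall which lies in $cW(d)$, or on the translate by $c$ of the axis
of $d$. Then $p(h)=c_0\circ z^N\circ c_1$ for some listed triple, where either
$N\ge1$, or $N=0$ and $z=e$.
\end{lem}
\begin{proof}
Any one wall $h$ is accounted for by the triple $(p(h),e,1)$. By \eqref{eq:walls}
this deals with $cW(d)$. For the axis, after replacing $c$ by $cu$, it suffices to
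consider the $e$-walls in $cz^jW(z)$ with $j\ge0$, and to do the same for $z^{-1}$.

Let $k=l(c)$ and $b=cz^k$. A left divisor of a power of $z$ which has length at most
$k$ lies in the first $k$ copies of $z$. Hence $bz^j=b\circ z^j$ for all $j\ge0$. Let
$h\in bz^jW(z)$ with $j>m$. As the non-commutation graph on $\al(z)$ is connected,
every letter of the first $j-m$ copies of $z$ in $b\circ z^{j+1}$ lies below the
letter crossing $h$. A letter of $b$ lies below this letter if and only if it lies
below some letter of the first copy of $z$. Therefore
$p(h)=c_0\circ z^{j-m}\circ c_1$, where $c_0$ depends only on $b$ and $z$, and $c_1$
only on the position of $h$ in its copy of $z$. Only polynomially many walls remain,
and we list them individually.
\end{proof}

The next lemma is a form of the acylindricity of $T_e$; compare \cite{Fio}.

\begin{lem}\label{lem:overlap}
Let $z$ and $z'$ be periods containing $e$. If $L(z)$ and $gL(z')$ share more than
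$(2m+5)(l(z)+l(z'))$ edges then $gz'g^{-1}=z^{\pm1}$. If moreover $z'=z$ then
$g\in C(z)$.
\end{lem}
\begin{proof}
We first show that an element which fixes all $e$-walls in $W(z^{2m+3})$ belongs to
$A(z)$. Let $q$ be the subword of $z^{2m+3}$ running from the first letter with label
$e$ to the last, inclusive, and let $v$ be the prefix preceding it. The element lies
in $v(A(e)\cap qA(e)q^{-1})v^{-1}$. Write $q=q_1\circ q_2\circ q_3$, where
$q_1,q_3\in A(e)$ and $q_2$ has no non-trivial left or right divisor in $A(e)$. Each
letter of the middle copy of $z$ lies above the first letter of $q$ and below the
last, so $\al(q_2)=\al(z)$.

Suppose that $fq_2=q_2f'$ with $f,f'\in A(e)$. Then $f\circ q_2=q_2\circ f'$, and (P2)
shows that $\al(f)$ commutes with $\al(q_2)$. Since $z$ is a block and
$e\notin\al(f)$, it follows that $f\in A(z)$. As $v$ and $q_1$ centralise $A(z)$, the
assertion follows.

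Now let $y=gz'^{\pm1}g^{-1}$, with the sign chosen so that $y$ and $z$ translate the
common segment in the same direction. Then $[z,y]$ fixes all but at most
$l(z)+l(z')$ edges at one end of this segment. So it fixes the $e$-walls of
$z^jW(z^{2m+3})$ for some $j$, and $[z,y]\in A(z)$. The retraction of $G$ onto $A(z)$
kills $z$, and hence kills $[z,y]$. Thus $[z,y]=1$ and $y\in\la z\ra\times A(z)$. As $y$
is hyperbolic on $T_e$ and conjugate to a period, (P3) gives $y=z^{\pm1}$. The last
statement follows from (P4).
\end{proof}

Fix a period $z$ and $e\in\al(z)$. Call $g$ {\em $B$-short} if the geodesic $[o,go]$
shares at most $B$ edges with each translate of $L(z)$. An element with at most $B$
letters of label $e$ is $B$-short. A product of $k$ elements which are $B$-short is
$kB$-short. If $z'$ is a period containing $e$ and not conjugate to $z^{\pm1}$ then,
by Lemma \ref{lem:overlap}, all powers of $z'$ are $(2m+5)(l(z)+l(z'))$-short.

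\begin{lem}\label{lem:powers}
Let $B\ge(4m+10)l(z)$ and $r\ge1$. Suppose that $g_0,\ldots,g_r$ are $B$-short, that
$g_1,\ldots,g_{r-1}\notin C(z)$, and that $|n_k|>2rB$ for all $k$. Then
$g_0z^{n_1}g_1\cdots z^{n_r}g_r\ne1$.
\end{lem}
\begin{proof}
Otherwise the product traces a closed path in $T_e$, made of one geodesic for each
factor. Let $\beta_k$ be the geodesic of $z^{n_k}$. Removing backtracks pairs off the
edges of the path in such a way that no two pairs interlace. At most $(r+1)B$ edges
of $\beta_k$ are paired with edges coming from $g_0,\ldots,g_r$. So more than $B$ are
paired with edges of a single $\beta_{k'}$, with $k'\ne k$.

Choose such indices $k<k'$ with $k'-k$ minimal. If $k'>k+1$ then the partner of
$\beta_{k+1}$ has index between $k$ and $k'$, inclusive, which contradicts
minimality. So $k'=k+1$, and Lemma \ref{lem:overlap} gives $g_k\in C(z)$, a
contradiction.
\end{proof}

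\begin{lem}\label{lem:nilp}
Let $C=C(z)$. If $y\in\la C,yCy^{-1}\ra$ then $y\in C$.
\end{lem}
\begin{proof}
Let $\gamma_k$ be the $k$th term of the lower central series of $G$. If
$y\in C\gamma_k$ then $yCy^{-1}\subseteq C\gamma_{k+1}$, and so $y\in C\gamma_{k+1}$.
Hence $y\in C\gamma_k$ for all $k$. Then $[y,z]\in\gamma_k$ for all $k$, and $[y,z]=1$
by (P4).
\end{proof}

We can now describe how a periodic prefix and a periodic suffix of a solution may
be varied.

\begin{lem}\label{lem:pump}
Let $S$ be a finite system, let $z$ and $z'$ be periods containing $e$, and let
$c,c'\in G$. For $f\in G(X\setminus\{e\})$ put
\[
\Sigma(f)=\{(i,j)\in\Z^2: z^icfc'z'^j\in V(S)\}.
\]
From $S,z,z',c,c'$ one can compute in polynomial time a list of pairs
$(\Lambda,\lambda)$, with $\lambda\in\Lambda\subseteq\Z^2$ and the coordinates of
$\lambda$ polynomially bounded, such that the following hold.
\begin{enumerate}[(i)]
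\item For every $f$, the set $\Sigma(f)$ is the union of those $\Lambda$ for which
$\lambda\in\Sigma(f)$.
\item Each $\Lambda$ is a point, the plane $\Z^2$, or a line $i=s$, $j=s$ or
$i+\e j=s$, where $\e=\pm1$. The last occurs only if $z'$ is conjugate to $z^\e$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $y=cfc'$. The number of letters of $y$ with label $e$ is bounded independently
of $f$. Below, {\em large} means greater in absolute value than a suitable
polynomial in the size of the data, which does not depend on $f$.

Consider first an expression $g_0z^{k_1i}g_1\cdots z^{k_ri}g_r$, where the $k_t$ are
integers and the $g_t$ are $B$-short, with $B$ as in Lemma \ref{lem:powers}. Delete
any power with $k_t=0$. If an inner factor $g_t$ lies in $C(z)$, move it past the
next power and merge the two powers. These operations are valid for all $i$. When
they can no longer be applied, the remaining factors are $(r+1)B$-short. Hence Lemma
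\ref{lem:powers} shows that
\begin{equation}\label{eq:onepar}
\begin{array}{c}
\textrm{if the expression is trivial for one $i$ with $|i|>2r(r+1)B$,}\\
\textrm{then it is trivial for all $i$.}
\end{array}
\end{equation}

Suppose that $z'$ is not conjugate to $z^{\pm1}$, and that $(i,j)\in\Sigma(f)$ with
$i$ and $j$ large. Applying \eqref{eq:onepar} to $z$, and then to $z'$, gives
$\Sigma(f)=\Z^2$.

Suppose instead that $z'=d^{-1}z^\e d$. Replacing $c'$ by $c'd^{-1}$, $S(x)$ by
$S(xd)$ and $j$ by $\e j$, we may assume that $z'=z$. We claim that $\Sigma(f)=\Z^2$
if it contains a point $(i,j)$ with $i$, $j$ and $i+j$ all large. If $y\in C=C(z)$
this follows from \eqref{eq:onepar}, since $z^iyz^j=z^{i+j}y$. So assume that
$y\notin C$, and put $U=\la C,yCy^{-1}\ra$.

For $w\in S$ write $w(z^iyz^j)$ as $g_0z^{n_1}g_1\cdots z^{n_r}g_r$. Regard $z^i$, $y$
and $z^j$ as arrows $0\to1\to2\to0$ between three states, and the coefficients as
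loops at $0$. Give the states $0,1,2$ the potentials $0,i,-j$. The expression then
has two properties.
\begin{enumerate}[(a)]
\item Each $z^{n_t}$ is an arrow between distinct states, and $n_t$ is the
difference of their potentials.
\item Each $g_t$ is a loop at $0$, or else an arrow $1\to1$, $1\to2$, $2\to1$ or
$2\to2$ which belongs to $U$, $Uy$, $y^{-1}U$ or $y^{-1}Uy$, respectively.
\end{enumerate}
By Lemma \ref{lem:nilp}, neither $Uy$ nor $y^{-1}U$ meets $C$. So an inner factor
$g_t$ which lies in $C$ is a loop. Move it past the next power, merge the two powers,
and delete the result if it is a loop. This preserves (a) and (b), since $C$ is
contained in both $U$ and $y^{-1}Uy$, and it is valid for all $i$ and $j$. When no
further merging is possible, all exponents are among $\pm i$, $\pm j$ and
$\pm(i+j)$. By Lemma \ref{lem:powers} no power remains. So the value of $w$ does not
depend on $(i,j)$, and the claim follows.

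In both cases we obtain a polynomial bound $K_1$ such that either $\Sigma(f)=\Z^2$,
or $\Sigma(f)$ lies in the union of the lines allowed in (ii) with $|s|\le K_1$. By
\eqref{eq:onepar} there is a polynomial bound $K_2$ such that any one of these lines
lies in $\Sigma(f)$ as soon as it contains a point of $\Sigma(f)$ whose free
coordinate exceeds $K_2$ in absolute value. List the plane with a point $\lambda$
off these lines, each line with a point whose free coordinate is $K_2+1$, and all
points with $|i|,|j|\le K_1+K_2$.
\end{proof}

\section{Solution sets and elementary sets}\label{sec:main}

Let $\hat X=\{\hat a:a\in X\}$ be a copy of $X$, whose elements we call {\em marked}.
We now give both $a^{\pm1}$ and $\hat a^{\pm1}$ the label $a$. Let $G^+$ be the
partially commutative group on $X\cup\hat X$ in which two generators are independent
exactly when their labels are independent in $G$. In particular $a$ and $\hat a$ do
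not commute. The set $X$ generates a copy of $G$, and $\hat X$ generates another copy
$\hat G$; write $y\mapsto\hat y$ for the isomorphism $G\to\hat G$. Erasing marks
defines a retraction $\theta:G^+\to G$.

Throughout, equations have coefficients in $G$, but we allow solutions in $G^+$.
Clearly $\theta$ takes solutions to solutions. A {\em marked word} is a minimal form
of an element of $G$ in which some letters, possibly none, have been marked. We
consider marked words up to interchange of independent letters. If $y$ is a marked
word then $\hat y$ is the word obtained by marking all its letters.

Let $K$ be the kernel of the retraction $G^+\to\hat G$ which kills $X$. For $a\in X$
and $h\in G$ put $a_h=\hat ha\hat h^{-1}$. The following lemma is a case of the known
description of kernels of retractions of graph products; see \cite{AM,HR}.

\begin{lem}\label{lem:kernel}
The group $K$ is partially commutative, on the possibly infinite set of generators
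$a_h$. We have $a_h=b_{h'}$ if and only if $a=b$ and $h^{-1}h'\in A(a)$. The generators
$a_h$ and $b_{h'}$ are independent if and only if $a$ and $b$ are independent and
$h^{-1}h'\in A(a)A(b)$.
\end{lem}
\begin{proof}
Let $K_0$ be the partially commutative group on the pairs $(a,hA(a))$, where two
pairs are joined if their labels are independent and their cosets meet. The group
$\hat G$ acts on $K_0$ by translating cosets. The assignments $a\mapsto(a,A(a))$ and
$(a,hA(a))\mapsto a_h$, with the identity on $\hat G$, respect the defining relations.
They give mutually inverse homomorphisms between $G^+$ and $K_0\rtimes\hat G$.
\end{proof}

We first deal with solutions which are fully marked.

\begin{lem}\label{lem:free}
There is a finite list of elementary sets $E\subseteq G$, of rank at most $2m^2$, and
of elements $y_E\in E$, depending only on $\G$, with the following property. For every
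system $S$, the set of $y\in G$ such that $\hat y$ solves $S$ is the union of those $E$
for which $\hat y_E$ solves $S$.
\end{lem}
\begin{proof}
For a word $v$ let $D(v)\subseteq X\times X$ be the set of pairs $(a,b)$ such that some
chain in $v$ begins with label $a$ and ends with label $b$. The set $D(vv')$ is
determined by $D(v)$ and $D(v')$, and is increasing in each. Also $D(v^{-1})$ is the
transpose of $D(v)$. For $g\in G$ define $D(g)$ using a minimal form. By (P1),
$D(g)\subseteq D(v)$ for every word $v$ representing $g$. The diagonal of $D(g)$
determines $\al(g)$.

If $a$ and $b$ are independent then
\begin{equation}\label{eq:dcoset}
\begin{array}{c}
g\in A(a)A(b)\textrm{ if and only if there is no }(a',b')\in D(g)\\
\textrm{with $a'$ dependent on $a$ and $b'$ dependent on $b$.}
\end{array}
\end{equation}
Indeed a word over $\lk(a)$ followed by a word over $\lk(b)$ has no such chain.
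Conversely, suppose that there is no such chain in a minimal form of $g$. The letters
which can be reached by a chain starting with a letter dependent on $a$ are then
independent of $b$. The remaining letters are independent of $a$, and can be moved to
the front.

Given a word $v$, cut it just before each letter at which the value of $D$ on prefixes
increases. This gives $v=v_1\cdots v_r$ with $r\le m^2$. Let $Y_i$ be the set of labels
in $v_i$, and put $D_i=D(v_1\cdots v_i)$. For each $b\in Y_i$ there is a prefix $v'$ of
$v$ with $D(v')=D(v'b)=D_i$. If $b$ labels the first letter of $v_i$, take the prefix
ending with that letter; otherwise take the prefix preceding an occurrence of $b$ in
$v_i$. By monotonicity, appending $b^{\pm1}$ to any word $v''$ with $D(v'')\subseteq D_i$
preserves this inclusion. Hence every element $g$ of
\[
P(v)=G(Y_1)\cdots G(Y_r)
\]
satisfies $D(g)\subseteq D(v)$.

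Now write $y=u\circ s\circ u^{-1}$ as in (P3), choose minimal forms of $u$ and $s$, and
put
\[
E(y)=\{u's'u'^{-1}:u'\in P(u),\ s'\in P(s)\}.
\]
This is an elementary set of rank at most $2m^2$ which contains $y$. Only finitely many
sets arise in this way. If $y'\in E(y)$ then $D(y'^k)\subseteq D(y^k)$ for all $k$,
because $y^k=u\circ s^k\circ u^{-1}$ when $k\neq 0$.

We claim that $w(\hat y)=1$ implies $w(\hat y')=1$. We may assume that $y\ne1$, as
$E(1)=\{1\}$. Projecting to $\hat G$ shows that $w$ has exponent sum zero in $x$. So
$w(\hat y)$ is a word in the generators $a_{y^k}$ of $K$, and $w(\hat y')$ is the same word
in the $a_{y'^k}$. By Lemma \ref{lem:kernel} and \eqref{eq:dcoset}, the map
$a_{y^k}\mapsto a_{y'^k}$ is well defined and preserves independence. It therefore
extends to a homomorphism on the canonical parabolic subgroup of $K$ generated by the
$a_{y^k}$. This proves the claim.

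For each set $E$ which arises, choose $y_E$ with $E(y_E)=E$. If $\hat y_E$ solves $S$ then
so does $\hat y$, for all $y\in E$. Conversely, if $\hat y$ solves $S$ and $E=E(y)$ then
$\hat y_E$ solves $S$.
\end{proof}

Next we examine what prevents a letter from being marked. Let $S$ be a finite system.
Suppose that $v$ is a subword of $w^{\pm1}$, where $w\in S$, and that $v$ has exponent
sum zero in $x$. Let $v_0$ be the product, in order, of those letters of $v$ from
$X^{\pm1}$ which are preceded in $v$ by a word of exponent sum zero in $x$. For
$Z\subseteq X$ let $\pi_Z$ be the retraction of $G$ which kills $Z$. Define
\[
\cC=\{\pi_Z(v_0): v\textrm{ as above},\ Z\subseteq X\}\cup X^{\pm1}\cup\{1\}.
\]
This set can be computed from $S$ in polynomial time.

\begin{lem}\label{lem:forced}
Let $f=g\circ y\circ g'$ be a marked word which solves $S$. Suppose that $g$ and $g'$ are
unmarked, that $y$ is non-empty, and that every label occurring in $g$ or $g'$ also occurs
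in $y$. If $g\hat yg'$ does not solve $S$ then there are an unmarked letter $a^\delta$, an
element $c\in\cC$ and a wall
\[
h'\in W(g)\cup W(g'^{-1})\cup W(a^\delta)
\]
such that one of the following holds.
\begin{enumerate}[(i)]
\item $a^\delta$ is a left divisor of $y$, and the step from $g$ to $ga^\delta$ crosses
$ch'$.
\item $a^\delta$ is a left divisor of $y^{-1}$, and the step from $g'^{-1}$ to
$g'^{-1}a^\delta$ crosses $ch'$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $f^*=g\hat yg'$ and $\bar y=\theta(y)$, and choose $w\in S$ with $w(f^*)\ne1$. The words
$w(f)$ and $w(f^*)$ differ only in their marks. The first can be reduced to the empty word
by the deletions of (P1). Carry out the same deletions in the second, for as long as the
two letters to be deleted are both marked or both unmarked. We must eventually meet a pair
consisting of a letter $\xi$, in a copy of $\hat y^{\pm1}$, and an unmarked letter $\eta$.
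Since this pair cancels in $w(f)$, the letter $\xi$ is unmarked in $y$.

Let $a$ be the label of $\xi$ and $\eta$. Let $P\le G^+$ be generated by the generators,
marked or not, which are independent of $a$. Regard $w(f^*)$, before any deletion, as a
path in the Cayley graph of $G^+$. Let $\sigma$ and $\tau$ be the endpoints of $\xi$ and
$\eta$, respectively, which face one another. Then $\sigma^{-1}\tau\in P$. Indeed the
subword which now separates $\xi$ and $\eta$ lies in $P$. Each earlier deletion either left
the value of this subword unchanged, or multiplied it on one side by a letter independent
of $a$. Moreover the steps which leave $\sigma$ along $\xi$, and $\tau$ along $\eta$, read
$\hat a^\delta$ and $a^\delta$, with the same sign $\delta$.

Call the values at $f^*$ of the prefixes of $w$ {\em nodes}. Let $\ell$ and $\ell f^*$ be the
nodes at the ends of the copy of $(f^*)^{\pm1}$ containing $\xi$. Then
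$\sigma=\ell g\hat y_1$, where $y_1$ is a prefix of $y$. Similarly $\tau=\ell'q$, where
$\ell'$ is a node, and either $\eta$ is a coefficient and $q=1$, or $q$ is a prefix of $g$ or
of $g'^{-1}$. In each case the wall $h'$ crossed by the step from $q$ to $qa^\delta$ belongs
to $W(g)\cup W(g'^{-1})\cup W(a^\delta)$. Let $v$ be the subword of $w^{\pm1}$ which leads
from $\ell$ to $\ell'$, and let $k$ be its exponent sum in $x$. We have
\begin{equation}\label{eq:pinch}
\hat y_1^{-1}g^{-1}v(f^*)\,q\in P.
\end{equation}

Projecting \eqref{eq:pinch} to $\hat G$ gives $\theta(y_1)^{-1}\bar y^k\in A(a)$. So in $T_a$
the vertex $\bar y^ko$ lies on $[o,\bar yo]$. If $k\ne0$ then, by (P3), $\bar y^k$ has at
least as many letters of label $a$ as $\bar y$, and so $\bar y^ko=\bar yo$. Then
$a\notin\al(\bar y^{k-1})$, which forces $k=1$. Thus $k$ is $0$ or $1$. Replacing $x$ by
$x^{-1}$, and $\ell$ by $\ell f^*$, interchanges these two cases, interchanges (i) and (ii),
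and does not alter $\cC$. So we may assume that $k=0$.

Now $\theta(y_1)\in A(a)$. Hence $\xi$ is the letter which follows $y_1$ in $y$, and it is a
left divisor of $y$. Also $\hat y_1\in P$, so
\begin{equation}\label{eq:pinch0}
g^{-1}v(f^*)\,q\in P\cap K.
\end{equation}
Let $\pi=\pi_{\lk(\bar y)}$. By Lemma \ref{lem:kernel} there is a homomorphism $\rho:K\to G$
which sends each generator $b=b_1$ to $\pi(b)$, and kills all the other generators of $K$.
The group $P\cap K$ is generated by elements $b_h$ with $b\in\lk(a)$, so
$\rho(P\cap K)\subseteq A(a)$. Furthermore
\begin{equation}\label{eq:kill}
\rho(\hat y^jb\hat y^{-j})=1,\quad\textrm{for all } b\in X\textrm{ and }j\ne0.
\end{equation}
For if this generator of $K$ is equal to $b$, then $\bar y^j\in A(b)$, so $b\in\lk(\bar y)$
and $\pi(b)=1$.

The word $v$ is a product of the letters of $v_0$ and of subwords $x^\e ux^{-\e}$, where $u$
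has exponent sum zero in $x$ and no prefix of $u$ has exponent sum of sign $-\e$. Substitute
$f^*$ for $x$ in such a subword. The result is a conjugate, by $g$ or $g'^{-1}$, of a product
of elements $\hat y^jb^{\pm1}\hat y^{-j}$ with $\e j\ge1$. By \eqref{eq:kill} it is killed by
$\rho$. Therefore $\rho(v(f^*))=\pi(v_0)$, which is an element $c$ of $\cC$.

By hypothesis no label of $g$ or $g'$ belongs to $\lk(\bar y)$, so $\rho$ fixes $g$ and $q$.
Applying $\rho$ to \eqref{eq:pinch0} gives $gA(a)=cqA(a)$. Hence the step from $g$ to
$ga^\delta$ crosses $ch'$, as required.
\end{proof}

Call a marked word which solves $S$ {\em saturated} if it is not possible to mark a further
non-empty set of its letters and still have a solution.

\begin{lem}\label{lem:peel}
From $S$ one can compute in polynomial time, for each $e\in X$, a list $\cT_e$ of triples
$(c_0,z,c_1)$ in $G$, with $z$ a period containing $e$, such that the following holds. Let
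$f$ be a saturated solution which is not fully marked. Then there is a generator $e$, which
occurs unmarked in $f$, and a decomposition
\[
f=p\circ f_1\circ p'^{-1}
\]
in which $e$ does not occur unmarked in $f_1$. Each of $p$ and $p'$ is unmarked and has the
form $c_0\circ z^N\circ c_1$, with $(c_0,z,c_1)\in\cT_e$ and either $N\ge1$, or $N=0$ and
$z=e$.
\end{lem}
\begin{proof}
Begin with $g=g'=1$ and $y=f$. As long as every generator which occurs unmarked in $f$ still
occurs unmarked in $y$, the hypotheses of Lemma \ref{lem:forced} hold, because $f$ is
saturated. Move the letter which that lemma provides from $y$ to $g$ or to $g'$, and record
the wall $ch'$ as a {\em left} or a {\em right} wall, accordingly. At every stage the left
walls make up $W(g)$ and the right walls make up $W(g'^{-1})$. Stop as soon as some generator
$e$, which occurs unmarked in $f$, no longer occurs unmarked in $y$.

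Let $\cC^2$ be the set of products of two elements of $\cC$. We claim that for each recorded
$e$-wall $h_0$ there are $c,d\in\cC^2$ such that $h_0$ lies in $cW(d)$, or on the translate by
$c$ of the axis of $d$.

By construction $h_0=b_1h_1$, where $b_1\in\cC$ and $h_1$ either belongs to $W(e^{\pm1})$ or
was recorded earlier. In the latter case $h_1=b_2h_2$ in the same way. If $h_1$ or $h_2$
belongs to $W(e^{\pm1})$ the claim is clear. Otherwise two of $h_0,h_1,h_2$ were recorded on
the same side, say $h_i$ and $h_j$ with $i<j$. These are distinct edges of a geodesic in $T_e$
starting at $o$, and $h_j$ comes first. Also $h_i=dh_j$ for some $d\in\cC^2$.

Orient both edges away from $o$. If $d$ preserves these orientations then $d$ is hyperbolic and
$h_i$ lies on its axis. If $d$ reverses them then $h_i$ separates $o$ from $do$, so
$h_i\in W(d)$. Since $h_0$ is $h_i$ or $b_1h_i$, the claim follows.

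Let $\cT_e$ consist of $(1,e,1)$ and the triples given by Lemma \ref{lem:triples} for all
$c,d\in\cC^2$. Put $p=p(h)$, where $h$ is the last $e$-wall crossed by $g$, or $p=1$ if there is
none. Define $p'$ from $g'^{-1}$ in the same way. Then $p$ and $p'$ are left divisors of $g$ and
$g'^{-1}$ and have the required form. Between them they contain all unmarked occurrences of $e$
in $f$.
\end{proof}

We come to the main theorem. The bound on the rank does not depend on the equations. The degree
of the polynomial depends on $G$.

\begin{thm}\label{thm:main}
Let $G$ be a partially commutative group on $m$ generators. For every system $S$ of equations in
one variable over $G$, the set $V(S)$ is a finite union of elementary sets of rank at most
$2m(m+1)$. Moreover there is an algorithm which, given a finite system $S$, lists such sets in
time polynomial in the size of $S$.
\end{thm}
\begin{proof}
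By (P4) we may assume that $S$ is finite. For $Y\subseteq X$ let $H_Y$ be the subgroup of $G^+$
generated by $Y\cup\hat X$. By induction on $|Y|$ we construct, in polynomial time, a list
$\cE(S,Y)$ of elementary subsets of $G^+$, of rank at most $2m^2+2|Y|$, with two properties.
\begin{enumerate}[(a)]
\item Every listed set is contained in $H_Y$ and consists of solutions of $S$.
\item If a marked word $f\in H_Y$ solves $S$ then $\theta(f)\in\theta(E)$ for some listed set $E$.
\end{enumerate}

\noindent{\bf Step 1.} We define the list. First include $\hat E$ for each set $E$ of Lemma
\ref{lem:free} such that $\hat y_E$ solves $S$. Next take each $e\in Y$, and each pair of triples
$(c_0,z,c_1)$, $(c_0',z',c_1')$ in $\cT_e$ whose entries all lie in $G(Y)$. Put
\[
\Phi_{(i,j)}(x)=c_0z^ic_1\,x\,c_1'^{-1}z'^{-j}c_0'^{-1}.
\]
Apply Lemma \ref{lem:pump}, in the group $G^+$, to the system $S(c_0xc_0'^{-1})$, the periods $z$
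and $z'^{-1}$, the elements $c_1$ and $c_1'^{-1}$, and the unmarked generator $e$. For each pair
$(\Lambda,\lambda)$ so obtained let $S_\lambda(x)=S(\Phi_\lambda(x))$, a system with coefficients
in $G$. For each $E\in\cE(S_\lambda,Y\setminus\{e\})$ include the set
\[
\Phi_\Lambda(E)=\bigcup_{\mu\in\Lambda}\Phi_\mu(E).
\]

This set is elementary, and its rank exceeds that of $E$ by at most $2$. That is clear if $\Lambda$
is a point, the plane, or a line $i=s$ or $j=s$. For a line $i+\e j=s$ we have
$z'^{-1}=d^{-1}z^\e d$ for some $d\in G$, and
\[
\Phi_\Lambda(E)=c_0\,\{z^iyz^{-i}: i\in\Z,\ y\in c_1Ec_1'^{-1}d^{-1}z^s\}\,dc_0'^{-1}.
\]
There are polynomially many systems $S_\lambda$, each of polynomial size, and the recursion has depth
at most $m$. So the list is computed in polynomial time.

\medskip
\noindent{\bf Step 2.} We verify (a). For the sets $\hat E$ it follows from Lemma \ref{lem:free}. Let
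$E\in\cE(S_\lambda,Y\setminus\{e\})$ and $f\in E$. By induction $f$ contains no unmarked $e$, and
$\Phi_\lambda(f)$ solves $S$. By Lemma \ref{lem:pump}, $\Phi_\mu(f)$ solves $S$ for all
$\mu\in\Lambda$. These elements lie in $H_Y$ by the choice of the triples.

\medskip
\noindent{\bf Step 3.} We verify (b). Marking further letters does not change $\theta(f)$, so we may
assume that $f$ is saturated. If $f$ is fully marked, as it must be when $Y$ is empty, then (b) follows
from Lemma \ref{lem:free}.

Otherwise Lemma \ref{lem:peel} gives $e\in Y$ and two triples in $\cT_e$ such that
$f=\Phi_\mu(f_1)$, for some $\mu\in\Z^2$ and some marked word $f_1\in H_{Y\setminus\{e\}}$. The entries
of the triples lie in $G(Y)$, since all their labels occur unmarked in $f$. By Lemma \ref{lem:pump}
there is a pair $(\Lambda,\lambda)$ such that $\mu\in\Lambda$ and $f_1$ solves $S_\lambda$. By induction
$\theta(f_1)\in\theta(E)$ for some $E\in\cE(S_\lambda,Y\setminus\{e\})$. Hence
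$\theta(f)\in\theta(\Phi_\Lambda(E))$.

\medskip
\noindent{\bf Step 4.} The parameter groups used above are cyclic subgroups of $G$ and canonical
parabolic subgroups of $\hat G$. So for $E\in\cE(S,X)$ the set $\theta(E)$ is elementary in $G$, of rank
at most $2m(m+1)$. By (a) it is contained in $V(S)$. Every element of $V(S)$ is represented by a marked
word without marks, so by (b) these sets cover $V(S)$.
\end{proof}

\section{Irreducible sets and algorithms}\label{sec:appl}

In this section we draw some consequences of Theorem \ref{thm:main}. The {\em Zariski topology} on $G$
has the algebraic sets as a sub-basis of closed sets. By (P4) it is Noetherian, and every closed set is a
finite union of algebraic sets \cite{BMR}.

\begin{cor}\label{cor:irred}
Every elementary set is irreducible. The irreducible closed subsets of $G$ are precisely the closures of
the elementary sets of rank at most $2m(m+1)$. The number of irreducible components of $V(S)$ is bounded
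by a polynomial in the size of $S$.
\end{cor}
\begin{proof}
Let $E$ be elementary, and suppose that none of $w_1,\ldots,w_k$ vanishes identically on $E$. By (P4) this
remains true in some torsion-free nilpotent quotient of $G$. Mal'cev coordinates identify the product of
the images of the parameter groups with some $\Z^n$. The coordinates of each $w_i$ are then polynomial
functions on $\Z^n$, not all zero. Hence there is a point of $E$ at which no $w_i$ vanishes. So $E$ is
irreducible, and the remaining statements follow from Theorem \ref{thm:main}.
\end{proof}

We do not claim that the sets listed by the algorithm are closed, nor do we determine the inclusions between
their closures. Inclusions between solution sets can, however, be decided efficiently.

\begin{cor}\label{cor:alg}
For a fixed partially commutative group, the following can be done in polynomial time for finite systems in
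one variable.
\begin{enumerate}[(i)]
\item Decide whether $S$ has a solution, and find one if it has.
\item Decide whether a system of equations and inequations has a solution. In particular, decide whether
$V(S)\subseteq V(S')$.
\item Decide whether $V(S)$ is finite, and list its elements if it is.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is immediate from Theorem \ref{thm:main}. For the other parts we show how to test in polynomial time
whether $w$ vanishes identically on a listed set $E$.

Fix a faithful representation of $G$ by integer matrices, and let $n$ be twice the length of $w$. Let $\nu(g)$
be the vector of all monomials of degree at most $n$ in the entries of $g$ and $g^{-1}$. Its dimension is
polynomial in $n$, and left multiplication by an element of $G$ acts on it linearly. For a parameter group $C$,
begin with $T=\{1\}$. Add $bt$ to $T$, where $t\in T$ and $b^{\pm1}$ is a generator of $C$, whenever this enlarges
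the span of $\nu(T)$. The process stops in polynomial time, and then $\nu(T)$ and $\nu(C)$ have the same span.

On $E$, each entry of the matrix $w-1$ is a linear function of $\nu(c)$, for each parameter $c$, when the other
parameters are fixed. So $w$ vanishes on $E$ if and only if it vanishes whenever all parameters are taken from
their sets $T$. As the rank is bounded, this leaves polynomially many instances of the word problem.

By Corollary \ref{cor:irred}, finitely many inequations have a common solution in $E$ if and only if each has a
solution in $E$. This gives (ii). Points are closed, so an irreducible set is finite only if it is a single point.
For $g\in E$ we can test whether $xg^{-1}$ vanishes on $E$, which gives (iii).
\end{proof}

By Haglund and Wise \cite{HW}, the fundamental group of a compact special cube complex is a retract of a subgroup
of finite index in a partially commutative group. So the next corollary applies to all such groups.

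\begin{cor}\label{cor:special}
Let $H$ be a retract of a subgroup $G_1$ of finite index in $G$. Then solvability in $H$ of finite systems of
equations in one variable over $H$ is decidable in polynomial time.
\end{cor}
\begin{proof}
Applying the retraction, we see that $S$ has a solution in $H$ if and only if $V(S)$ meets $G_1$. Whether an
elementary set meets $G_1$ can be read off from its image in the fixed finite group $G/N$, where $N$ is the normal
core of $G_1$.
\end{proof}

For the examples we use the following observation. Let $a$ and $b$ be independent generators, and suppose that
neither belongs to $\al(v)$. Then
\begin{equation}\label{eq:comm}
[a,vbv^{-1}]=1\quad\textrm{if and only if}\quad v\in A(a)A(b).
\end{equation}
To see this write $v=v_1\circ v_2$, with $v_2\in A(b)$ as long as possible. Then
$vbv^{-1}=v_1\circ b\circ v_1^{-1}$, and by (P3) this commutes with $a$ exactly when $v_1\in A(a)$. By
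\eqref{eq:dcoset}, condition \eqref{eq:comm} is the absence of certain chains in $v$.

\begin{expl}
Let $G$ be the semibraid group of \cite{DKR} on generators $a_1,\ldots,a_5$, in which $a_i$ and $a_j$ commute when
$|i-j|\ge2$. Consider the equation
\[
[a_1,x^2a_5x^{-2}]=1.
\]
For $x=a_3^ja_2a_4a_3^k$, a minimal form of $x^2$ contains a chain from $a_2$ to $a_4$ if and only if $j+k\ne0$. So
this element is a solution exactly when $k=-j$. The minimal forms of the solutions therefore do not form a regular
language, whereas over a free group they always do. This is the phenomenon accounted for by the conjugation in
Definition \ref{def:elem}.
\end{expl}

\begin{expl}
If $\G$ is part of the input then solvability of systems in one variable is NP-hard. Thus, unless
$\mathrm{P}=\mathrm{NP}$, the polynomial in Theorem \ref{thm:main} must depend on the group.

Take a Boolean formula which is a conjunction of clauses of three literals. For clause $i$ introduce pairwise
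non-commuting generators $a_{i1},a_{i2},a_{i3}$ and $p_i$, the first three standing for its literals. For each pair
$\kappa=\{a,b\}$ of complementary literals in different clauses introduce generators $q_\kappa,r_\kappa,q'_\kappa$, and
let consecutive terms of $q_\kappa,a,r_\kappa,b,q'_\kappa$ fail to commute. Finally add non-commuting generators $t$
and $t'$, which commute with the $a_{ij}$ and with no other generator. All remaining pairs commute. Writing
$u_{ij}=[xa_{ij}^{-1},p_i]$, consider the system
\[
[x,t]=[x,t']=1,\qquad [[u_{i1},u_{i2}],u_{i3}]=1,\qquad
[q_\kappa,(xr_\kappa x)q'_\kappa(xr_\kappa x)^{-1}]=1,
\]
for all $i$ and $\kappa$.

The first two equations say that $x=\prod x_i$, with $x_i\in\la a_{i1},a_{i2},a_{i3}\ra$. The equation for clause $i$
holds if $x_i$ is one of the $a_{ij}$, and fails if $x_i=1$. By \eqref{eq:dcoset} and \eqref{eq:comm}, the equation for
$\kappa=\{a,b\}$ fails exactly when both $a$ and $b$ belong to $\al(x)$. Hence the system has a solution if and only if
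one can choose a literal from each clause, no two of them complementary; that is, if and only if the formula is
satisfiable.
\end{expl}

\end{document}
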